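\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{eg}[df]{Example}
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{co}[df]{Corollary}
\newtheorem{lm}[df]{Lemma}
\newtheorem{Mthm}{Theorem}
\renewcommand{\theMthm}{\Alph{Mthm}}
\numberwithin{equation}{section}

\newcommand{\fk}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\scr}{\mathscr}
\newcommand{\mbf}{\mathbf}
\newcommand{\Ubb}{\mathbb U}
\newcommand{\Vbb}{\mathbb V}
\newcommand{\Wbb}{\mathbb W}
\newcommand{\Mbb}{\mathbb M}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\id}{\mathbf 1}
\newcommand{\cbf}{\mathbf c}
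\newcommand{\im}{\mathbf i}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bbs}{\boxbackslash}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perm}{\mathrm{Perm}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}

\title{Twisted Conformal Blocks in Arbitrary Genus:\\ Permutation Coverings, Sewing, and Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Let $\Vbb$ be an $\Nbb$-graded vertex operator algebra (VOA) and $E$ a finite set. Gui identified the genus-$0$ conformal blocks of $\otimes$-factorizable permutation-twisted $\Vbb^{\otimes E}$-modules with untwisted conformal blocks on a branched covering. He also proved their factorization when $\Vbb$ is CFT-type, $C_2$-cofinite, and rational. We extend the identification to every genus and all weak twisted modules, and the factorization to every genus and all $C_2$-cofinite $\Vbb$.

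The factorization is a case of a general theorem. Let $\Ubb$ be any $C_2$-cofinite VOA and $G$ any group of automorphisms of $\Ubb$. We prove that the sewing of $G$-twisted conformal blocks converges and that these blocks factorize, in arbitrary genus. The group may be infinite and non-abelian, its elements need not be semisimple, and $\Ubb$ need not be rational, simple, self-dual, or CFT-type. Nothing is assumed about the fixed point subalgebra $\Ubb^G$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations from permutation orbifolds}

In \cite{Gui21}, Gui showed that a conformal block of permutation-twisted $\Vbb^{\otimes E}$-modules on $\Pbb^1$ is the same thing as an untwisted $\Vbb$-conformal block on a branched covering of $\Pbb^1$. He then transported the untwisted sewing and factorization theorems through this correspondence. His results have three restrictions:
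\begin{itemize}[nosep]
\item the base surface has genus $0$;
\item the twisted modules are $\otimes$-factorizable, i.e.\ sums of tensor products with one factor for each cycle;
\item factorization requires $\Vbb$ to be CFT-type and rational.
\end{itemize}
The first two are posed in \cite{Gui21} as problems for future work, with higher genus sewing and factorization singled out as the delicate part.

We remove all three. There is, however, a more basic question behind them. Twisted conformal blocks make sense for every group of automorphisms, and in general no covering turns them into untwisted ones. Do they still satisfy sewing and factorization? We show that they do whenever the VOA is $C_2$-cofinite.

\subsection{Main results}

\subsubsection*{The twisted/untwisted correspondence}

Let a group $G$ act on a VOA $\Ubb$. A \textbf{$G$-twisted surface} $\fk X$ is a pointed compact Riemann surface with local coordinates, together with a flat $G$-bundle away from the marked points and a choice of branch at each of them (Def.~\ref{df:surface}). Each marked point has a monodromy $g_x\in G$. We attach to $\fk X$ a vector space $\Wbb$ with commuting $g_x$-twisted module structures, one for each marked point. It need not be a tensor product. The space of conformal blocks is written $\CB_{\fk X}(\Wbb)$.

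If $\Ubb=\Vbb^{\otimes E}$ and $G=\Perm(E)$, then $\fk X$ has a \textbf{permutation covering} $\fk C$. By \cite{BDM02}, $\Wbb$ carries commuting untwisted $\Vbb$-module structures indexed by the marked points of $\fk C$.

\begin{Mthm}[Cf. Thm.~\ref{thm:perm}]\label{A}
For every $\Vbb$, every genus, and every weak twisted module $\Wbb$, a linear functional on $\Wbb$ is a twisted $\Vbb^{\otimes E}$-conformal block on $\fk X$ if and only if it is an untwisted $\Vbb$-conformal block on $\fk C$.
\end{Mthm}

\subsubsection*{Sewing and factorization}

Now let $G$ be arbitrary. Suppose that the marked points of $\fk X$ are divided into incoming points, meeting every component, and $R$ pairs $y_i,y_i'$ of outgoing points with monodromies $g_i,g_i^{-1}$. Sewing along these pairs gives a $G$-twisted surface $\scr S\fk X$. For a module $\Mbb$ attached to the outgoing points, the \textbf{center} $Z(\Mbb)$ consists of the elements of the algebraic completion of $\Mbb$ on which the action at $y_i$ is transpose to the action at $y_i'$ (Def.~\ref{df:center}).

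\begin{Mthm}\label{B}
Let $\Ubb$ be $C_2$-cofinite, let $G$ be any group of automorphisms of $\Ubb$, and let $\Wbb$ be a finitely generated twisted module attached to the incoming points. The following hold in every genus.
\begin{enumerate}
\item (Thm.~\ref{thm:dual}) The spaces of conformal blocks of finitely generated twisted modules are finite-dimensional. The functor $\Mbb\mapsto\CB_{\fk X}(\Wbb\otimes\Mbb)$ is represented by a finitely generated twisted module $\bbs_{\fk X}(\Wbb)$.
\item (Thm.~\ref{thm:SF}) Sewing converges absolutely and gives an isomorphism
\[Z\big(\bbs_{\fk X}(\Wbb)\big)\xrightarrow{\ \simeq\ }\CB_{\scr S\fk X}(\Wbb).\]
\item (Cor.~\ref{co:coend}) If $\fk X=\fk X^a\sqcup\fk X^b$, with all $y_i$ on $\fk X^a$ and all $y_i'$ on $\fk X^b$, then sewing gives an isomorphism
\[\int^{\Mbb}\CB_{\fk X^a}(\Wbb^a\otimes\Mbb)\otimes\CB_{\fk X^b}(\Wbb^b\otimes\Mbb')\simeq\CB_{\scr S\fk X}(\Wbb^a\otimes\Wbb^b).\]
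\item (Cor.~\ref{co:ss}) If the finitely generated $g_i$-twisted modules are semisimple for each $i$, then sewing gives an isomorphism
\[\bigoplus_{\Mbb_1,\dots,\Mbb_R\ \mathrm{irreducible}}\CB_{\fk X}\Big(\Wbb\otimes\bigotimes_i\Mbb_i\otimes\Mbb_i'\Big)\simeq\CB_{\scr S\fk X}(\Wbb).\]
\end{enumerate}
\end{Mthm}

\begin{Mthm}[Cf. Thm.~\ref{thm:permsew}]\label{C}
If $\Vbb$ is $C_2$-cofinite, then the correspondence of Thm.~\ref{A} identifies the isomorphism in Thm.~\ref{B}-2 for $\Vbb^{\otimes E}$ and $\fk X$ with the one for $\Vbb$ and $\fk C$.
\end{Mthm}

The two main theorems of \cite{Gui21} are the genus-$0$, $\otimes$-factorizable cases of these results.

\subsection{Relation to earlier work}

\subsubsection*{Untwisted conformal blocks}

For rational $C_2$-cofinite VOAs of CFT type, factorization is due to Damiolini--Gibney--Tarasca \cite{DGT24} and the convergence of sewing to Gui \cite{Gui24a}. Gui and Zhang removed rationality in \cite{GZ1,GZ2,GZ3}. The case $G=1$ of Thm.~\ref{B} is theirs, and it is the closest earlier result. We take from them the dual fusion product $\bbs$, the coend formulation, and the plan for surjectivity: continue a block along a degeneration and show that its expansion coefficients lie in $\bbs$. That plan in turn descends from \cite{Hua05,Miy04}.

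\subsubsection*{Twisted conformal blocks}

For finite groups, twisted blocks were defined by Frenkel--Szczesny \cite{FS04}. Their factorization is known for integrable representations of affine Lie algebras \cite{HK23,DM19}. The survey \cite{Dam26} records that for general VOAs even the definition on nodal covers is missing.

Recent progress on twisted intertwining operators concerns genus $0$. Tan \cite{Tan26} treats abelian groups. Du \cite{Du26} uses branched coverings to obtain identities for finite non-abelian groups. Xu \cite{Xu26} constructs the crossed braided category for strongly rational $\Ubb$ and finite $G$.

It is also now known that $\Ubb^G$ is $C_2$-cofinite when $G$ is finite and $\Ubb$ is simple, CFT-type, and $C_2$-cofinite \cite{Rie26}. We do not use this, and it fails for infinite groups. For example, Thm.~\ref{B} applies to the triplet algebras with $G=\mathrm{PSL}_2(\Cbb)$ \cite{ALM13}, whose fixed points form a Virasoro VOA that is not $C_2$-cofinite.

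\subsubsection*{The method}

In \cite{Gui24a,GZ2}, sewing is controlled by Grauert's theorems on a family of nodal curves. For a general monodromy the gluing involves factors $q^\alpha(\log q)^l$ with $\alpha\in\Cbb$, which are not holomorphic on such a family or on any finite cover of it. We instead build the required sections by a Neumann series in a ring of Dirichlet-type series. Neumann series are a classical tool for sewn surfaces (cf.\ \cite{Yam80}), usually for small sewing parameters. Here we use Runge's theorem to make the relevant operator as small as we like, at the cost of larger poles at the incoming points. This gives convergence on the whole sewing domain.

\subsection{Future directions}

We work with smooth surfaces only. We do not define twisted blocks on nodal curves, and we do not verify the coherence axioms of a crossed modular functor or a crossed braided category. Thm.~\ref{B} supplies the gluing isomorphisms that such structures require.

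\subsection{Outline}

Section 1 defines twisted conformal blocks and constructs their two-point functions. Section 2 proves Thm.~\ref{A}. Section 3 proves the first two parts of Thm.~\ref{B}. Section 4 derives the other two parts and Thm.~\ref{C}.

\section{General results}

\subsection{The setting}

Throughout, $\Ubb=\bigoplus_{n\in\Nbb}\Ubb(n)$ is a VOA with $\dim\Ubb(n)<\infty$, vacuum $\id$, and conformal vector $\cbf\neq0$. A group $G$ acts on $\Ubb$ by automorphisms fixing $\cbf$.

A subspace $A\subset\Ubb$ is called \textbf{stable} if it is graded and invariant under $G$ and all $L_n$ with $n\geq0$. Examples are $\Ubb^{\leq\Delta}=\bigoplus_{n\leq\Delta}\Ubb(n)$ and $\Cbb\id+\Cbb\cbf$. If $A,B$ are stable, so is $A\cdot B=\mathrm{span}\{a_lb:a\in A,b\in B,l\in\Zbb\}$, by the formula for $[L_n,a_l]$.

Fix $g\in G$. For $n\in\Cbb$, let $\Ubb^n$ be the generalized eigenspace of $g$ for the eigenvalue $e^{2\pi\im n}$. There is a locally nilpotent derivation $\mc N$ such that $g=e^{2\pi\im(n+\mc N)}$ on $\Ubb^n$. It commutes with the Virasoro operators and preserves stable subspaces.

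\begin{df}[\cite{Hua10,Bak16}]
A \textbf{weak $g$-twisted module} is a vector space $\Wbb$ with linear maps $\Ubb^n\to\End\Wbb$, $u\mapsto u_n$ (for $n\in\Cbb$), such that $\id_n=\delta_{n,-1}$, such that $u_nw=0$ for $\Rp n\gg0$ when $u,w$ are fixed, and such that
\begin{equation}\label{eq:B}
\sum_{j\geq0}\Big(\Big(\tbinom{m+\mc N}{j}u\Big)_{l+j}v\Big)_{m+n-j}
=\sum_{j\geq0}(-1)^j\tbinom lj\big(u_{m+l-j}v_{n+j}-(-1)^lv_{n+l-j}u_{m+j}\big)
\end{equation}
for $u\in\Ubb^m$, $v\in\Ubb^n$, $l\in\Zbb$. We set $Y(u,z)=\sum_n(z^{-\mc N}u)_nz^{-n-1}$, so that $u_n=\Res Y(z^{n+\mc N}u,z)dz$.
\end{df}

If $g$ has finite order, then $\mc N=0$ and this is the usual definition. For homogeneous $u$, the \textbf{degree} of $u_n$ is $\wt u-n-1$. It is the amount by which $u_n$ shifts generalized $L_0$-eigenvalues.

Taking $l\gg0$ in \eqref{eq:B} gives locality. Taking $l=0$, and taking $l=-2$ with $v=\id$, gives
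\begin{gather}
\big[\Res Y(a(z),z)dz,\Res Y(b(z),z)dz\big]=\Res Y\Big(\sum_{j\geq0}\tfrac1{j!}\big(\partial_z^ja(z)\big)_jb(z),z\Big)dz,\label{eq:comm}\\
\Res Y\big((\partial_z+L_{-1})b(z),z\big)dz=0.\label{eq:exact}
\end{gather}
Here $a,b$ are series of terms $z^{n+\mc N}u$ with $u\in\Ubb^n$, with bounded weight and $\Rp n$ bounded below.

For a tuple $\mbf g=(g_1,\dots,g_N)$, a \textbf{weak $\mbf g$-module} is a vector space with $N$ commuting structures $Y_1,\dots,Y_N$, where $Y_j$ is weak $g_j$-twisted. The finitely generated ones form the category $\Mod(\mbf g)$.

\subsection{Twisted surfaces and their sheaves of VOAs}

\begin{df}\label{df:surface}
A \textbf{$G$-twisted surface} $\fk X$ consists of:
\begin{itemize}[nosep]
\item a compact Riemann surface $X$, possibly disconnected, and a finite set $S$ meeting every component;
\item a principal $G$-bundle $P\to X\setminus S$, where $G$ is discrete and acts on the left;
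\item for each $x\in S$, a local coordinate $\eta_x$ and a lift $\iota_x$ to $P$ of the map $\tau\mapsto\eta_x^{-1}(e^\tau)$, defined on a left half-plane.
\end{itemize}
The \textbf{monodromy} $g_x\in G$ is defined by $\iota_x(\tau+2\pi\im)=g_x\iota_x(\tau)$.
\end{df}

Let $\scr U$ be the sheaf on $X\setminus S$ of $G$-invariant sections of the sheaf of VOA of $P$ (see \cite{FB04,Gui21} for the latter). A \textbf{chart}, meaning a local coordinate $\mu$ and a local section of $P$, trivializes $\scr U$. Stable subspaces $A,B$ define subsheaves $\scr A,\scr B$. We use three consequences of Huang's change of coordinate formula \cite{Hua97}; see \cite[Ch.~6 and 8]{FB04}.
\begin{enumerate}[label=(F\arabic*)]
\item For local sections $a,b$ of $\scr U$, the expansion $Y\big(a(p_1),\mu(p_1)-\mu(p_2)\big)b(p_2)$ along the diagonal is independent of the chart. Hence so is its residue
\[[a\,d\mu,b\,d\mu]=\sum_j\tfrac1{j!}(\partial_\mu^ja)_jb\,d\mu.\]
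\item The operator $\nabla b=(\partial_\mu+L_{-1})b\,d\mu$ is independent of the chart.
\item For $\nu=(f_1\cbf+f_2\id)d\mu$, the vector field $f_1\partial_\mu$ is independent of the chart. So is the contraction $\nu\lrcorner(b\,d\mu)=f_1b$.
\end{enumerate}

Near $x\in S$, in the chart $(\eta_x,\iota_x)$, a section of $\scr A$ with $\dim A<\infty$ is a series of terms $\eta_x^{n+\mc N}u$ with $u\in A\cap\Ubb^n$. Here $\Ubb^n$ and $\mc N$ refer to $g_x$. We call the section \textbf{meromorphic} if $\Rp n$ is bounded below. For any real $h$, the terms with $h<\Rp n\leq h+1$ give a frame that extends $\scr A$ to a vector bundle across $x$. Laurent expansions and pole orders of sections of $\scr A$ and $\scr A^*$ are taken in such frames.

Let $\fk L_A$ be the space of sections of $\scr A\otimes\omega_X$ that are holomorphic on $X\setminus S$ and meromorphic at $S$. Let $\fk L=\fk L(\fk X)$ be the union of all $\fk L_A$.

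\subsection{Conformal blocks and propagation}

Divide $S$ into \textbf{incoming} and \textbf{outgoing} points, so that each component contains an incoming point. Let $\Wbb$ be a weak module for the monodromies at the incoming points. If $\sigma\in\fk L$ equals $u_x(\eta_x)d\eta_x$ near $x$, we set
\[\sigma w=\sum_{x\text{ incoming}}\Res Y_x(u_x(z),z)w\,dz.\]
By \eqref{eq:comm} and \eqref{eq:exact}, brackets act as commutators and sections of the form $\nabla b$ act as zero.

\begin{df}
Suppose all marked points are incoming. A \textbf{conformal block} is a functional $\phi\in\Wbb^*$ vanishing on $\fk L\Wbb$. They form the space $\CB_{\fk X}(\Wbb)$.
\end{df}

At an outgoing point $y$ we write $\xi=\xi_y$ for the local coordinate, and we trivialize $\scr U$ by $\log\xi$, as in \cite{Zhu96}. The passage from this trivialization to that of $\xi$ is $\xi^{L_0}\mbf R$, where $\mbf R$ is the change of coordinate operator of $e^z-1$. A \textbf{mode} is a local section
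\[(y,n,u):=\xi^{n+\mc N}u\,\frac{d\xi}{\xi}\qquad(u\in\Ubb^n).\]
We call $n$ its \textbf{index}. On a $g_y$-twisted module this mode acts by an operator $J^y_n(u)$ of degree $-n$. Every $u_n$ is a finite sum of such operators. The vector $\cbf_0=\mbf R^{-1}\cbf$ lies in $\cbf+\Cbb\id$, and $J_0(\cbf_0)=L_0$. We have
\begin{equation}\label{eq:L0}
[L_0,J_n(u)]=-J_n\big((n+\mc N)u\big).
\end{equation}
Replacing $\log\xi$ by $-\log\xi$ changes the trivialization by $\theta=(-1)^{L_0}$.

We say that $\sigma\in\fk L$ has \textbf{order $>h$} if its expansions at the outgoing points contain only modes with $\Rp n>h$. By the formula in (F1), indices add under the bracket.

For $\dim A<\infty$, let $\scr E_{h,m}$ be the vector bundle on $X$ extending $\scr A\otimes\omega_X$ whose holomorphic sections have order $>h$, and involve only terms $\eta_x^{n+\mc N}u\,d\eta_x$ with $\Rp n>-m$ at the incoming points. By Serre vanishing,
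\begin{equation}\label{eq:van}
H^1(X,\scr E_{h,m})=0\qquad\text{for }m\gg0.
\end{equation}
In particular, any finite sum of modes with $\Rp n\leq h$ has an \textbf{$h$-lift}: a section in $\fk L_A$ whose modes with $\Rp n\leq h$ are exactly the given ones.

\begin{df}
Let $A$ be stable and finite-dimensional. A functional $\phi\in\Wbb^*$ is \textbf{$A$-regular} if for some $h$ it vanishes on $\sigma\Wbb$ for all $\sigma\in\fk L_A$ of order $>h$. If $\dim A=\infty$, we ask this for each $A\cap\Ubb^{\leq\Delta}$.
\end{df}

We recall the strong residue theorem, a consequence of Serre duality (cf.\ \cite[Ch.~9]{FB04}). Let $\scr E$ be a vector bundle on $X$, and let formal Laurent sections of $\scr E^*\otimes\omega_X$ be given at the incoming points. They are the expansions of a global section with poles only at these points if and only if their residue pairing with every such section of $\scr E$ is zero. Applying this to $\scr E_{h,m}$ gives:

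\begin{lm}\label{lm:one}
Let $\dim A<\infty$. Then $\phi$ is $A$-regular if and only if for each $w$ there is a meromorphic section $\wr\phi(\cdot,w)$ of $\scr A^*$ with the following properties. It is holomorphic off $S$, its expansion at each incoming $x$ is $\phi(Y_x(\cdot,z)w)$, and its pole orders at the outgoing points are bounded independently of $w$.
\end{lm}

\begin{rem}[Comparison with \cite{Gui21}]
In \cite{Gui21} the twisting is given by paths $\gamma_j$ from near the marked points to a base point, and a homomorphism from $\pi_1(X\setminus S)$ to $G$. Let $P$ consist of pairs $(\gamma,k)$, where $\gamma$ is a homotopy class of paths ending at the base point and $k\in G$, modulo $(\gamma\delta,k)\sim(\gamma,[\delta]k)$ for loops $\delta$. Let $G$ act by $k'(\gamma,k)=(\gamma,kk'^{-1})$, and let $\iota_{x_j}$ pass through $(\gamma_j,1)$ at a real $\tau$.

A multivalued morphism satisfying $\wr\psi(\gamma\delta,u)=\wr\psi(\gamma,[\delta]u)$ is then the same as a section of $\scr U^*$, with value $\wr\psi(\gamma,ku)$ at $(\gamma,k)$. This equivariance is derived in \cite{Gui21} in genus $0$ and imposed there in higher genus. So by Lemma~\ref{lm:one} the two definitions of conformal blocks agree.
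\end{rem}

\subsection{Two-point functions}

\begin{rem}\label{rem:contour}
Let $F(a,z_1;b,z_2)$ be meromorphic near $(0,0)$ in the frames above, with poles only on $z_1z_2(z_1-z_2)=0$. Suppose that its expansions in $|z_1|>|z_2|$ and $|z_2|>|z_1|$ are matrix coefficients $\langle Y(a,z_1)Y(b,z_2)\rangle$ and $\langle Y(b,z_2)Y(a,z_1)\rangle$. Write $F(a,z+z_0;b,z)=\sum_lF_l(a,b;z)z_0^{-l-1}$.

Apply Cauchy's theorem in $z_1$ to the single-valued function $(z_1-z_2)^lF(z_1^{m+\mc N}a,z_1;z_2^{n+\mc N}b,z_2)$. It shows that the matrix coefficient of the right side of \eqref{eq:B} equals
\[\Res\sum_{j\geq0}F_{l+j}\Big(\tbinom{m+\mc N}{j}z^{m+\mc N-j}a,\ z^{n+\mc N}b;\ z\Big)dz.\]
The left side of \eqref{eq:B} is the same expression with $\langle Y(a_lb,z)\rangle$ in place of $F_l(a,b;z)$. By descending induction on $l$, \eqref{eq:B} holds for this matrix coefficient if and only if $F_l(a,b;z)=\langle Y(a_lb,z)\rangle$ for all $l$.
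\end{rem}

The next proposition is a twisted form of double propagation (cf.\ \cite{Gui24b,GZ1}). It matters for Section 2 that regularity is assumed only on $A$ and $B$.

\begin{pp}\label{pp:two}
Let $A,B$ be stable and finite-dimensional, let $\phi$ be $A$-regular and $B$-regular, and let $w\in\Wbb$. There is a meromorphic section $F$ of $\scr A^*\boxtimes\scr B^*$ on $X\times X$, with poles only on the diagonal, $S\times X$, and $X\times S$, such that:
\begin{enumerate}[label=(\alph*)]
\item At each incoming $x$, the expansion of $F$ in the first variable is $\wr\phi(b,Y_x(a,z_1)w)$, and that in the second is $\wr\phi(a,Y_x(b,z_2)w)$.
\item There is a holomorphic section $f$ on $X\setminus S$ of the dual of the sheaf of $A\cdot B$, whose expansion at each incoming $x$ is $\phi(Y_x(\cdot,z)w)$, such that in every chart the expansion of $F$ along the diagonal is
\[F(a,p_1;b,p_2)=f\big(Y(a,\mu(p_1)-\mu(p_2))b\big)(p_2).\]
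\end{enumerate}
\end{pp}

\begin{proof}
Choose $K\geq0$ with $a_lb=0$ for all $a\in A$, $b\in B$, $l\geq K$. Let $T$ be a meromorphic function on $X$, non-constant on each component, with poles only at incoming points. For incoming $x,x'$ put
\[H_{x,x'}=\big(T(z_1)-T(z_2)\big)^K\phi\big(Y_x(a,z_1)Y_{x'}(b,z_2)w\big).\]
If $x=x'$, then $T(z_1)-T(z_2)$ is divisible by $z_1-z_2$. So, by locality if $x=x'$ and by commutativity otherwise, the two vertex operators can be exchanged. Hence all $H_{x,x'}$ have bounded pole order in each variable.

Fix $x'$ and take one coefficient in $z_2$. The result is a finite sum of terms $T(z_1)^k\phi(Y_x(a,z_1)w')$, with $w'$ independent of $x$. By Lemma~\ref{lm:one}, as $x$ varies these are the expansions of one global section of $\scr A^*$. Its pole orders are bounded independently of the coefficient chosen, so it lies in a fixed finite-dimensional space $\Gamma_A$. Likewise the coefficients in $z_1$ lie in a finite-dimensional space $\Gamma_B$.

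Choose Laurent coefficient functionals forming a basis of $\Gamma_A^*$, and let $(f_k)$ be the dual basis of $\Gamma_A$. Then $(H_{x,x'})=\sum_kf_k\otimes H_k$, where each $H_k$ is a coefficient in $z_1$ and so lies in $\Gamma_B$. Thus the $H_{x,x'}$ are the expansions of some $H\in\Gamma_A\otimes\Gamma_B$.

Set $F=H/(T(p_1)-T(p_2))^K$. After multiplication by $(T(p_1)-T(p_2))^K$, the identities in (a) can be checked by expanding the other variable at the incoming points, where they hold by construction. Property (a) determines $F$, so $F$ does not depend on $T$. Any two distinct points of $X\setminus S$ are separated by some $T$. Hence $F$ has no poles other than those stated.

Near an incoming point, (b) holds by (a) and Remark~\ref{rem:contour}. In a chart, $f$ exists precisely when $\sum_kF_{l_k}(a^k,b^k)=0$ for every relation $\sum_k(a^k)_{l_k}b^k=0$ in $\Ubb$, and it is then unique. By (F1), neither its existence nor $f$ itself depends on the chart. By the identity theorem, the set of points near which $f$ exists is open and closed in $X\setminus S$. It meets every component, so it is all of $X\setminus S$.
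\end{proof}

\begin{co}\label{co:gen}
Suppose all marked points are incoming. If a stable subspace $A\ni\id$ generates $\Ubb$, then every $A$-regular functional is a conformal block.
\end{co}

\begin{proof}
Let $A_1=A$ and $A_{k+1}=A\cdot A_k$. These spaces increase to $\Ubb$. Each $A_{k+1}\cap\Ubb^{\leq\Delta}$ lies in the product of finite-dimensional stable subspaces of $A$ and $A_k$. So Prop.~\ref{pp:two}-(b) and Lemma~\ref{lm:one} show inductively that the functional is $A_k$-regular for all $k$.
\end{proof}

\section{Relating untwisted and permutation-twisted conformal blocks}

In this section $\Ubb=\Vbb^{\otimes E}$ and $G=\Perm(E)$. For $v\in\Vbb$ and $e\in E$, let $v^{(e)}\in\Ubb$ have $v$ in position $e$ and $\id$ elsewhere. Thus $gv^{(e)}=v^{(ge)}$.

\subsection{Permutation coverings and permutation-twisted modules}

The finite covering $(P\times E)/G\to X\setminus S$ extends to a branched covering $\varphi:C\to X$. The points of $C$ over $x\in S$ correspond to the $\langle g_x\rangle$-orbits in $E$. Choose a representative $e$ of each orbit, and let $k$ be the size of that orbit. We give the corresponding point $(x,e)$ the local coordinate whose value at $[\iota_x(\tau),e]$ is $e^{\tau/k}$. Its value at $[\iota_x(\tau),g_x^pe]$ is then $e^{(\tau-2\pi\im p)/k}$. The resulting untwisted pointed surface $\fk C$ is the \textbf{permutation covering} of $\fk X$. In genus $0$ it is the one constructed in \cite{Gui21}.

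Let $\scr V$ be the sheaf of VOA of $\Vbb$ on $C$. Over $X\setminus S$ there is a morphism
\[\jmath:\varphi_*\scr V\to\scr U,\qquad \jmath(v)(p)=\sum_{e\in E}v([p,e])^{(e)}\quad(p\in P).\]
Its image is the sheaf $\scr A$ of the stable subspace $A=\mathrm{span}\{v^{(e)}\}$, which generates $\Ubb$. Its kernel consists of the sections $(f_e\id)_{e\in E}$ with $\sum_ef_e=0$.

We use the theorem of Barron--Dong--Mason \cite{BDM02} in the geometric form of \cite{Gui24b,Gui21}.

\begin{thm}\label{thm:BDM}
On a given vector space, weak $g_x$-twisted $\Ubb$-module structures $Y_x$ correspond bijectively to families of commuting weak $\Vbb$-module structures $Y_{x,e}$, one for each $\langle g_x\rangle$-orbit. The correspondence is characterized by
\begin{equation}\label{eq:BDM}
Y_x\big(v^{(g_x^pe)},z\big)=Y_{x,e}(\mc U_\zeta v,\zeta)\qquad\text{at }\zeta=e^{-2\pi\im p/k}z^{1/k},
\end{equation}
where $\mc U_\zeta$ is the passage from the trivialization of $\zeta^k$ to that of $\zeta$.
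\end{thm}

This is proved in \cite{BDM02} for a single cycle. In general, a twisted module of a tensor product is the same as commuting twisted structures for the factors. Moreover, two structures commute as soon as their generating fields do. So the theorem follows by treating one cycle at a time.

Thus a weak module $\Wbb$ for the marked points of $\fk X$ is the same as a weak module for the marked points of $\fk C$. The two have the same submodules.

\subsection{The correspondence of conformal blocks}

\begin{thm}\label{thm:perm}
For every weak module $\Wbb$, we have $\CB_{\fk X}(\Wbb)=\CB_{\fk C}(\Wbb)$ inside $\Wbb^*$.
\end{thm}

\begin{proof}
Let $\phi\in\CB_{\fk X}(\Wbb)$. Then $\wr\phi(\cdot,w)\circ\jmath$ is a section of $\scr V^*$ on $C\setminus\varphi^{-1}(S)$. By \eqref{eq:BDM}, its expansion at $(x,e)$ is $\phi(Y_{x,e}(\cdot,\zeta)w)$. By Lemma~\ref{lm:one}, $\phi\in\CB_{\fk C}(\Wbb)$.

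Conversely, let $\phi\in\CB_{\fk C}(\Wbb)$. Its propagation on $C$ takes the constant value $\phi(w)$ on the vacuum section. Summed over the fibres of $\varphi$, it therefore vanishes on $\ker\jmath$ and defines a section of $\scr A^*$. By \eqref{eq:BDM}, the expansion of this section at $x$ is $\phi(Y_x(\cdot,z)w)$. So $\phi$ is $A$-regular, and Cor.~\ref{co:gen} gives $\phi\in\CB_{\fk X}(\Wbb)$.
\end{proof}

\section{Sewing and factorization of twisted conformal blocks}

From now on $\Ubb$ is $C_2$-cofinite and $G$ is arbitrary. Fix $\Delta_0\geq2$ such that $A_0=\Ubb^{\leq\Delta_0}$ satisfies $\Ubb=A_0+C_2(\Ubb)$.

\subsection{Finiteness of twisted modules}

For $\bl\in\Cbb^N$, let $\Wbb[\bl]$ be the joint generalized eigenspace of the operators $L_0^1,\dots,L_0^N$ of a weak $\mbf g$-module. We put $|\bl|=\sum_j\lambda_j$. The following lemma adapts the spanning set arguments of \cite{GN03,Buh02,Miy04} to arbitrary automorphisms.

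\begin{lm}\label{lm:fin}
Let $\Wbb$ be a weak $\mbf g$-module.
\begin{enumerate}[label=(\arabic*)]
\item $\Wbb=\bigoplus_\bl\Wbb[\bl]$. If $\Wbb$ is finitely generated, then $\bigoplus_{\Rp|\bl|\leq c}\Wbb[\bl]$ is finite-dimensional for each $c$.
\item If $\Wbb$ is finitely generated, then for each $K$ the vectors $Y_j(a)_nw$ with $a\in A_0$, $\Rp n<-K$, and $1\leq j\leq N$ span a subspace of finite codimension.
\item There are finite sets $\Sigma_j\subset\Cbb$, depending only on $g_j$, with the following properties. Every weight of $\Wbb$ satisfies $\Rp\lambda_j\geq\min\Rp\Sigma_j$, and $\Wbb$ is generated by the $\Wbb[\bl]$ with $\bl\in\prod_j\Sigma_j$.
\end{enumerate}
\end{lm}

\begin{proof}
For (1) and (2) we may assume that $\Wbb$ is generated by one vector $w_0$. Let $\Wbb_{\mbf d}$ be spanned by the monomials of multidegree $\mbf d\in\Cbb^N$ applied to $w_0$. Since \eqref{eq:B} is homogeneous, the external direct sum $\bigoplus\Wbb_{\mbf d}$ is a weak module mapping onto $\Wbb$. So we may also assume $\Wbb=\bigoplus\Wbb_{\mbf d}$.

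Let $F_p\Wbb$ be spanned by the monomials $u^1_{n_1}\cdots u^k_{n_k}w_0$, taken in any of the $N$ structures, with $\sum\wt u^i\leq p$. For homogeneous $u$, the operator $u_n$ induces an operator $\bar u_n$ on $\gr\Wbb$ that raises $p$ by $\wt u$. By \eqref{eq:B} with $l=0$, these operators generate a commutative algebra $\mc B$, and $\gr\Wbb=\mc B\bar w_0$. In particular $\bar u_n=0$ for $\Rp n\gg0$. So for each of the $N$ structures we get a linear map
\[\Ubb\to\bigoplus_{\alpha\in\Cbb/\Zbb}z^\alpha\mc B((z)),\qquad u\mapsto\sum_n\bar u_nz^{-n-1}.\]
In \eqref{eq:B}, the terms on the left with $j\geq1$ have smaller weight than the term with $j=0$. Taking $l=-2$ therefore shows that this map kills $C_2(\Ubb)$. Taking $l=-1$ shows that it is an algebra homomorphism on the finite-dimensional algebra $\Ubb/C_2(\Ubb)$.

Each $u$ is a root of a nonzero polynomial $f$ in $\Ubb/C_2(\Ubb)$. Let $\fk p$ be a prime ideal of $\mc B$. The series over $\mc B/\fk p$ form a domain, as one sees from leading terms in the lexicographic order on $\Cbb$. So modulo $\fk p$ the series of $u$ is a constant, equal to a root of $f$. Thus $\bar u_nf(\bar u_n)$ lies in every prime ideal and is nilpotent. Every $\bar u_n$ is therefore algebraic over $\Cbb$, and any finitely many of them generate a finite-dimensional algebra.

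The algebra $\mc B$ is generated by the $\bar a_n$, with $a$ running through homogeneous bases of $A_0$ adapted to the $g_j$. For each $c$, only finitely many nonzero generators have degree of real part $\leq c$. Two things follow. First, $\mc B$ modulo the $\bar a_n$ with $\Rp n<-K$ is finite-dimensional, which gives (2) by induction on $p$. Second, $\bigoplus_{\Rp|\mbf d|\leq c}\Wbb_{\mbf d}$ is finite-dimensional. The $L_0^j$ preserve the finite-dimensional space $\Wbb_{\mbf 0}\ni w_0$, and an operator of degree $\mbf d$ shifts generalized eigenvalues by $\mbf d$. This gives (1).

For (3), call a vector of a weak $g_j$-twisted module \emph{lowest} if it is killed by all $u_n$ whose degree has negative real part. Let $\Sigma_j$ be the set of $L_0$-eigenvalues of nonzero lowest eigenvectors in all such modules. Suppose $\Sigma_j$ is infinite, and take lowest eigenvectors $w_k\in\Wbb_k$ with distinct eigenvalues. The vector $(w_k)\in\prod_k\Wbb_k$ satisfies the truncation condition. By the commutator formula, so do all vectors it generates. We obtain a weak module on which $L_0$ is not locally finite, contradicting (1). So $\Sigma_j$ is finite.

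By (1), a nonzero finitely generated module has a weight of minimal real part, and an eigenvector of that weight is lowest. Applied to the $j$-th structure alone, this gives the bound on $\Rp\lambda_j$. Applied to all structures together, it shows that every nonzero weak $\mbf g$-module has a weight in $\prod_j\Sigma_j$. The quotient of $\Wbb$ by the submodule generated by those weight spaces has no such weight, so it is zero.
\end{proof}

\subsection{Dual fusion products}

Let $\Wbb$ be a finitely generated module for the incoming points of $\fk X$. Following \cite{GZ1}, set
\[\bbs^h=\{\phi\in\Wbb^*:\phi(\sigma\Wbb)=0\text{ for all }\sigma\in\fk L\text{ of order}>h\},\qquad\bbs=\bbs_{\fk X}(\Wbb)=\bigcup_h\bbs^h.\]

\begin{lm}\label{lm:red}
Each $\bbs^h$ is finite-dimensional. In particular, spaces of conformal blocks of finitely generated modules are finite-dimensional.
\end{lm}

\begin{proof}
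We argue as in \cite{AN03}. Choose $m$ as in \eqref{eq:van} for $A_0$ and $h$. For each incoming $x$ and $a\in A_0\cap\Ubb^n$, there is $\rho\in\fk L_{A_0}$ of order $>h$ such that
\begin{equation}\label{eq:pp}
\parbox{0.85\linewidth}{at the incoming points, $\rho$ equals $\eta_x^{n+\mc N}a\,d\eta_x$ (placed at $x$) plus terms whose exponents have real part $>-m$.}
\end{equation}
Let $K=m+\Delta_0+1$, and measure weights by $\Rp|\bl|$. By Lemma~\ref{lm:fin}, every homogeneous $w$ of sufficiently large weight is a sum of vectors $Y_x(a)_nw'$ of that weight with $\Rp n<-K$. By \eqref{eq:pp}, the components of $Y_x(a)_nw'-\rho w'$ have weight smaller by at least $1$. By induction, a fixed finite-dimensional subspace spans $\Wbb$ modulo the vectors $\rho w'$.
\end{proof}

\begin{thm}\label{thm:dual}
The space $\bbs$ is a finitely generated weak module for the outgoing points, with
\begin{equation}\label{eq:act}
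(\sigma\phi)(w)=-\phi(\sigma w)\qquad(\sigma\in\fk L,\ \phi\in\bbs),
\end{equation}
where $\sigma$ acts on $\phi$ through its modes at the outgoing points. For every finitely generated module $\Mbb$ for the outgoing points, the map $\psi\mapsto(m\mapsto\psi(\cdot\otimes m))$ is an isomorphism
\[\CB_{\fk X}(\Wbb\otimes\Mbb)\simeq\Hom(\Mbb,\bbs).\]
\end{thm}

\begin{proof}
For $\phi\in\bbs^h$ and a mode $\beta$, define $\beta\phi=-\phi\circ\sigma$, where $\sigma\in\fk L$ agrees with $\beta$ up to order $>h$. This is independent of $h$ and $\sigma$. If $\sigma'$ has sufficiently high order, then so does $[\sigma,\sigma']$, and hence
\[\phi(\sigma\sigma'w)=\phi(\sigma'\sigma w)+\phi([\sigma,\sigma']w)=0.\]
The order needed here does not depend on the weight of $\sigma'$, so $\beta\phi\in\bbs$. Relation \eqref{eq:act} and the truncation condition are now clear. By the residue theorem, the resulting field $(Y_y(u,\xi)\phi)(w)$ is the expansion of $\wr\phi(u,w)$ at $y$. In particular $Y_y(\id,\xi)$ is the identity.

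Let $F$ be given by Prop.~\ref{pp:two} for $A=B=\Ubb^{\leq\Delta}$. The section $f$ there is $\wr\phi(\cdot,w)$, since the two have the same expansions at the incoming points. Expand $F$ in its second variable at an outgoing point $y_2$. Each coefficient is a meromorphic section in the first variable. By Prop.~\ref{pp:two}-(a), its expansion at an incoming $x$ is the corresponding coefficient of $(Y_{y_2}(b,z_2)\phi)(Y_x(a,z_1)w)$. So the expansion of $F$ is $\wr(Y_{y_2}(b,z_2)\phi)(a,w)$. Expanding next in the first variable at an outgoing point $y_1$ gives
\[\big(Y_{y_1}(a,z_1)Y_{y_2}(b,z_2)\phi\big)(w).\]
Expanding in the other order gives the opposite product. If $y_1\neq y_2$, then $F$ has poles only on the axes near $(y_1,y_2)$, so the two products agree. If $y_1=y_2$, then Prop.~\ref{pp:two}-(b) and Remark~\ref{rem:contour} give \eqref{eq:B}. Thus $\bbs$ is a weak module.

By Lemma~\ref{lm:fin}-(3), all vectors in $\bbs[\bl]$ are killed by the modes with $\Rp n>h$, for some $h$ depending only on $\bl$. By \eqref{eq:act}, $\bbs[\bl]\subset\bbs^h$, which is finite-dimensional. By Lemma~\ref{lm:fin}-(3) again, $\bbs$ is finitely generated.

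Finally, write $\psi_m=\psi(\cdot\otimes m)$. Then $\psi$ is a conformal block if and only if $-\psi_m\circ\sigma=\psi_{\sigma m}$ for all $\sigma$ and $m$. Sections of high order kill $m$, so this condition forces $\psi_m\in\bbs$. By \eqref{eq:act}, it then says that $m\mapsto\psi_m$ is a module map.
\end{proof}

\begin{eg}\label{eg:contra}
Let $\fk X$ be a disjoint union of spheres, each with $0$ incoming and $\infty$ outgoing, with coordinates $\zeta$ and $1/\zeta$, and with $\iota_\infty(\tau)=\iota_0(-\tau)$. By Lemma~\ref{lm:fin}, $\bbs$ is then the graded dual $\Wbb'=\bigoplus\Wbb[\bl]^*$. This is the \textbf{contragredient module}. It is twisted by the inverse monodromies, and by \eqref{eq:act} the operator $J_{-n}(\theta u)$ on $\Wbb'$ is the transpose of $J_n(u)$.
\end{eg}

\subsection{Sewing; Main Theorem}

Suppose the outgoing points are $y_1,y_1',\dots,y_R,y_R'$, with monodromies $g_i$ at $y_i$ and $g_i^{-1}$ at $y_i'$. Write $y\mapsto y'$ for the involution exchanging the two points of each pair. We assume that the $\xi_y$ map mutually disjoint discs, containing no incoming point, onto $\{|z|<r\}$ for some $r>1$. As usual, any sewing can be put in this form by rescaling the coordinates and shrinking the discs.

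Remove the sets $\{|\xi_y|\leq1/r\}$, and glue $X$ and $P$ by identifying $k\iota_y(\tau)$ with $k\iota_{y'}(-\tau)$ for $k\in G$. This gives the $G$-twisted surface $\scr S\fk X$, whose marked points are the incoming points of $\fk X$.

\begin{df}\label{df:center}
Let $\Mbb$ be a finitely generated module for the outgoing points. Its \textbf{center} $Z(\Mbb)$ is the space of all $\chi$ in the direct product of the weight spaces of $\Mbb$ such that
\begin{equation}\label{eq:center}
J^y_n(u)\chi=J^{y'}_{-n}(\theta u)\chi\qquad\text{for every mode }(y,n,u).
\end{equation}
\end{df}

Taking $n=0$ and $u=\cbf_0$ shows that $\chi=\sum_{\bl\in\Cbb^R}\chi_\bl$, where $\chi_\bl$ has weight $\lambda_i$ at both $y_i$ and $y_i'$. If $\Mbb_1$ is attached to the $y_i$ and $\Mbb_2$ to the $y_i'$, then Example~\ref{eg:contra} gives
\begin{equation}\label{eq:ZHom}
Z(\Mbb_1\otimes\Mbb_2)=\Hom(\Mbb_1',\Mbb_2).
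\end{equation}

\begin{thm}[Main Theorem]\label{thm:SF}
There is $t>1$ such that $\sum_\bl|\chi_\bl(w)|\,t^{\Rp|\bl|}<\infty$ for all $\chi\in Z(\bbs_{\fk X}(\Wbb))$ and $w\in\Wbb$. The formula $\scr S\chi(w)=\sum_\bl\chi_\bl(w)$ defines a linear isomorphism
\[\scr S:Z\big(\bbs_{\fk X}(\Wbb)\big)\to\CB_{\scr S\fk X}(\Wbb).\]
\end{thm}

The proof occupies the rest of this section. Fix $t_0>1$ with $t_0^3<r$. The module $\bbs$ has countably many weights. So we can choose $\kappa\in[1,2]^R$ such that $\bl\mapsto\kappa\cdot\bl$ is injective on its weights at $y_1,\dots,y_R$. Put
\[\kappa_{y_i}=\kappa_{y_i'}=\kappa_i,\qquad \mbf L=\sum_i\kappa_iL_0^{y_i}.\]
We shall deform the gluing rule to $\log\xi_y+\log\xi_{y'}=\kappa_ys$. In this gluing, a mode at $y$ becomes the mode
\[\Theta(y,n,u)=\big(y',-n,-\theta e^{\kappa_ys(n+\mc N)}u\big)\]
at $y'$. Note that $\Theta^2=1$. We write $\Theta_0$ for $\Theta$ at $s=0$.

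\subsection{Series and differential equations}

A \textbf{formal series} with coefficients in a vector space $\mc V$ is an expression
\[f=\sum_{n\in\Cbb}f_n(s)e^{ns},\qquad f_n\in\mc V[s],\]
such that for each $c$ only finitely many $f_n$ with $\Rp n\leq c$ are nonzero. The $n$ with $f_n\neq0$ are its \textbf{exponents}. If $\mc V$ is a Banach space, let $\|f_n\|$ be the sum of the norms of the coefficients of $f_n$. We call $f$ \textbf{convergent} if:
\begin{enumerate}[label=(\roman*)]
\item for some $C$, all exponents satisfy $2\deg f_n\leq\Rp n+C$ and $|\Ip n|\leq C(\Rp n+C)$;
\item $\sum_n\|f_n\|t^{\Rp n}<\infty$ for all $1<t<t_0$.
\end{enumerate}
A convergent series is \textbf{small} if all its exponents satisfy $\Rp n>0$ and $2\deg f_n\leq\Rp n$. The convergent scalar series form a ring $\fk A$, closed under $\partial_s$. The sums of a constant and a small series form a subring $\fk A_+$.

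For $0<\varepsilon\leq1$, on the half-strip $\Rp s<\varepsilon$, $|\Ip s|<\varepsilon$ we have $\max(1,|s|)\leq e^{\varepsilon-\Rp s}$. Hence, by (i) and (ii), a convergent series converges normally to a holomorphic function on such a half-strip once $\varepsilon$ is small. For large $c$, its part with $\Rp n>c$ is $O(e^{s(c-C)/2})$ as $s\to-\infty$. So the series is the asymptotic expansion of its sum. In particular, \emph{a convergent series whose sum vanishes for real $s$ near $0$ is zero}.

\begin{lm}\label{lm:ODE}
Let $\Omega$ be a $d\times d$ matrix over $\fk A_+$. Every formal series solution of $\partial_sf=\Omega f$ is convergent. Every holomorphic solution near $s=0$ is the sum of such a series.
\end{lm}

\begin{proof}
The equation says
\begin{equation}\label{eq:rec}
(n+\partial_s-\Omega_0)f_n=\sum_{m\neq0}\Omega_mf_{n-m}.
\end{equation}
For $\Rp n$ large, the operator on the left is invertible on polynomials and preserves degrees. Since $\Omega-\Omega_0$ is small, (i) follows by induction on $\Rp n$. By (i), the norm of the left side is at least $\frac14\Rp n\,\|f_n\|$ once $\Rp n>n_0$, for $n_0$ large. Hence, for every $c$,
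\[\frac{n_0}4\sum_{n_0<\Rp n\leq c}\|f_n\|t^{\Rp n}\leq\Big(\sum_{m\neq0}\|\Omega_m\|t^{\Rp m}\Big)\sum_{\Rp n\leq c}\|f_n\|t^{\Rp n}.\]
Taking $n_0$ large enough gives (ii).

The operator $n+\partial_s-\Omega_0$ is surjective on polynomials for every $n$. So for each generalized eigenvector $v$ of $\Omega_0$, we can solve \eqref{eq:rec} recursively, starting from $e^{s\Omega_0}v$ and adding only exponents of larger real part. A basis of such $v$ gives $d$ linearly independent formal solutions. Their sums are linearly independent, so they span the holomorphic solutions.
\end{proof}

\subsection{Families of sections}

Let $O_\varepsilon$ be the complement in $X$ of the discs $\{|\xi_y|\leq1-\varepsilon\}$. The bounded holomorphic sections of $\scr E_{h,m}$ on $O_\varepsilon$ form a Banach space. A \textbf{series of sections} is a formal series with coefficients in $\fk L$ that is convergent in one of these Banach spaces, for some $A$, $m$, and $\varepsilon>0$. By Cauchy's estimates, this class is preserved by $\partial_s$ and by the operations $[\nu,\sigma]$ and $\nabla(\nu\lrcorner\sigma)$ of (F1)--(F3). A series of sections acts $\fk A$-linearly on $\Wbb\otimes\fk A$, since only finitely many of its Laurent coefficients act nontrivially on a given $w$.

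A \textbf{family} is a series of sections $\sigma$ whose expansion at the outgoing points is $\Theta$-invariant. That is, its component at $(y',-n)$ is $\Theta$ of its component at $(y,n)$, for all $y$ and $n$. Since convergent series are determined by their sums, this holds if and only if $\sigma(s)$ is compatible with the gluing $\log\xi_y+\log\xi_{y'}=\kappa_ys$ for all real $s$ near $0$. In particular $\sigma(0)\in\fk L(\scr S\fk X)$.

Fix a finite-dimensional stable $A$ and $h\geq2\dim A$. Call a mode \textbf{polar}, \textbf{middle}, or \textbf{high} according as $\Rp n<-h$, $|\Rp n|\leq h$, or $\Rp n>h$. Thus $\Theta$ exchanges polar and high modes. Choose bases of the generalized eigenspaces of each $g_y$ in $A$, and use the corresponding $\ell^1$-norms. Let $\mc P$ and $\mc H$ be the Banach spaces of sums of polar, respectively high, $A$-valued modes, with norms
\[\sum\|u_{y,n}\|\,t_0^{|\Rp n|}\qquad\text{and}\qquad\sum\|u_{y,n}\|\,t_0^{3\Rp n}.\]

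\begin{lm}\label{lm:Runge}
For every $\delta>0$ there are $m$, $\varepsilon>0$, and a bounded linear map $\Lambda$ from $\mc P$ to the bounded sections of $\scr E_{h,m}$ on $O_\varepsilon$ with the following property. The expansion of $\Lambda\beta$ at the outgoing points is $\beta+\mbf K\beta$, where $\mbf K:\mc P\to\mc H$ has norm $\leq\delta$.
\end{lm}

\begin{proof}
Since $\mc P$ is an $\ell^1$-space, it suffices to define $\Lambda$ on basis modes with uniform bounds. Choose $1<t_2<t_1<t_0$, define $\varepsilon$ by $1-\varepsilon=1/t_2$, and choose $m$ as in \eqref{eq:van}. Let $O$ be the complement of the discs $\{|\xi_y|\leq1/t_1\}$, and let $D$ be the union of the discs $\{|\xi_y|<r\}$. By the Mayer--Vietoris sequence, the difference map
\[H^0(O,\scr E_{h,m})\oplus H^0(D,\scr E_{h,m})\to H^0(O\cap D,\scr E_{h,m})\]
is a surjection of Fr\'echet spaces. It is therefore open.

A polar basis mode $\beta$ of index $n$ is $O(t_1^{|\Rp n|})$ on $O\cap D$. So $\beta=\Lambda\beta-\mbf K\beta$ on $O\cap D$, where $\Lambda\beta$ is holomorphic on $O$ and $\mbf K\beta$ is holomorphic on $D$. By openness, they can be chosen to be $O(t_1^{|\Rp n|})$ on $O_\varepsilon$ and on $\{|\xi_y|\leq r'\}$ respectively, for a fixed $r'\in(t_0^3,r)$. The implied constants do not depend on $\beta$. Since $\|\beta\|=t_0^{|\Rp n|}$, the map $\Lambda$ is bounded, and $\|\mbf K\beta\|\leq\delta\|\beta\|$ for all but finitely many basis modes.

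For the remaining ones we use Runge's theorem. The discs contain no incoming point, and every component of $X$ contains one. So $\mbf K\beta$ is a uniform limit on $\{|\xi_y|\leq r'\}$ of global sections of $\scr E_{h,m'}$ with $m'\to\infty$. Subtract a close approximation from both $\Lambda\beta$ and $\mbf K\beta$. Only finitely many modes are changed, so one enlarged value of $m$ serves for all.
\end{proof}

Give series with coefficients in $\mc P$ or $\mc H$ the norm $\sum\|f_n\|t_0^{\Rp n}$. Since $\kappa_y\leq2$, the map $\Theta$ from $\mc H$-valued to $\mc P$-valued series is bounded. Choose $\delta$ so that $\Theta\mbf K$ and $\Theta_0\mbf K$ have norm $\leq1/2$.

Let $\rho$ be a finite series with coefficients in $\fk L_A$ and with no polar modes. Define
\begin{equation}\label{eq:Neumann}
\widehat\rho=\rho+\Lambda\gamma,\qquad\gamma=\sum_{j\geq0}(\Theta\mbf K)^j\Theta\rho^{\mathrm{high}}.
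\end{equation}
Each application of $\Theta$ multiplies by terms $s^le^{\kappa_yns}$, where $\Rp n>h>2l$ and $n$ lies in finitely many classes modulo $\Zbb$. Hence $\gamma$ is a formal series satisfying (i), and each of its coefficients involves finitely many modes. By the norm estimate it satisfies (ii). So $\widehat\rho$ is a series of sections. It has the following properties.
\begin{itemize}
\item Its middle part is that of $\rho$. Its polar part is $\gamma=\Theta(\rho^{\mathrm{high}}+\mbf K\gamma)$, which is $\Theta$ of its high part. So $\widehat\rho$ is a family whenever the middle part of $\rho$ is $\Theta$-invariant.
\item The pole orders of $\widehat\rho-\rho$ at the incoming points are bounded independently of $\rho$.
\item If the exponents of $\rho$ have real part $\geq-c$, then those of $\widehat\rho-\rho$ have real part $>h-c$. If $\rho$ is constant, then $\widehat\rho-\rho$ is small.
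\end{itemize}

\begin{pp}\label{pp:fam}
The following are true.
\begin{enumerate}[label=(\alph*)]
\item Every $\sigma_0\in\fk L(\scr S\fk X)$ is the value at $s=0$ of a family.
\item There is a series of sections $\nu$ with values in $\Cbb\id+\Cbb\cbf$, equal to a constant plus a small series, whose expansion at the outgoing points is $\sum_i\kappa_i(y_i,0,\cbf_0)$ plus a $\Theta$-invariant part.
\item There is $m$ such that, for all incoming $x$ and $a\in A_0\cap\Ubb^n$, some $A_0$-valued family satisfies \eqref{eq:pp} and equals a constant plus a small series.
\item Let $h_1\geq0$, and let $\rho$ be a finite series with coefficients in $\fk L$ whose exponents have real part $\geq-c$. Suppose that its modes with $\Rp n\leq h_1$ form a $\Theta$-invariant sum. Then there is a family $\sigma$ such that the exponents of $\sigma-\rho$ have real part $>h_1-c$.
\end{enumerate}
\end{pp}

\begin{proof}
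(a) Choose $A$ containing the values of $\sigma_0$. The expansion of $\sigma_0$ converges on the annuli $1/r<|\xi_y|<r$ and is $\Theta_0$-invariant. So its polar part $\gamma_0$ lies in $\mc P$. The section $\rho_0=\sigma_0-\Lambda\gamma_0$ has no polar modes, so it lies in $\fk L_A$. Its middle part is $\beta+\Theta_0\beta$, where $\beta$ is the middle part at the $y_i$.

Let $\rho$ be $\rho_0$ plus an $h$-lift of $\Theta\beta-\Theta_0\beta$. We choose the lifts linearly, so that $\rho(0)=\rho_0$. Then $\widehat\rho$ is a family. Both $\gamma(0)$ and $\gamma_0$ solve the equation $\gamma=\Theta_0(\rho_0^{\mathrm{high}}+\mbf K\gamma)$, which has only one solution in $\mc P$. Hence $\widehat\rho(0)=\sigma_0$.

(b) Take $A=\Cbb\id+\Cbb\cbf$, and apply \eqref{eq:Neumann} to an $h$-lift of $\sum_i\kappa_i(y_i,0,\cbf_0)$.

(c) Take $A=A_0$, apply \eqref{eq:Neumann} to the sections $\rho$ of order $>h$ in \eqref{eq:pp}, and enlarge $m$.

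(d) Choose $A$ containing the values of $\rho$, and $h\geq\max(h_1,2\dim A)$. By hypothesis, $\rho$ has no modes with $\Rp n<-h_1$. For each component $\beta$ of $\rho$ with $h_1<\Rp n\leq h$, add to $\rho$ an $h$-lift of $\Theta\beta$. The added terms have exponents of real part $>h_1-c$, and the middle part is now $\Theta$-invariant. Apply \eqref{eq:Neumann}.
\end{proof}

\subsection{Proof of the Main Theorem}

Let $\mc J\subset\Wbb\otimes\fk A$ be the $\fk A$-span of all $\sigma w$, where $\sigma$ is a family and $w\in\Wbb$. With $\nu$ as in Prop.~\ref{pp:fam}-(b), define the operator
\[\mbf D=\partial_s-\nu\qquad\text{on }\Wbb\otimes\fk A.\]

\begin{proof}[\textbf{Step 1: the differential equation}]
We first show that $\mbf D\mc J\subset\mc J$. For a family $\sigma$, set
\[\sigma^\sharp=\partial_s\sigma-[\nu,\sigma]+\nabla(\nu\lrcorner\sigma).\]
By \eqref{eq:comm} and \eqref{eq:exact}, $\mbf D\sigma-\sigma\mbf D=\sigma^\sharp$ as operators. So it suffices to prove that $\sigma^\sharp$ is a family.

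Consider the $i$-th neck for real $s$ near $0$. Write $\sigma=b(\tau,s)d\tau$ on the side of $y_i$, where $\tau=\log\xi_{y_i}$. On the side of $y_i'$, the coordinate held fixed by $\partial_s$ is $-\log\xi_{y_i'}=\tau-\kappa_is$. By the \emph{jump} of a section we mean its value on the first side minus its value on the second. The jump of $\partial_s\sigma$ is then $-\kappa_i\partial_\tau b\,d\tau$. The jump of $\nu$ is $\kappa_i\cbf_0\,d\tau$. By (F1)--(F3), the jump of $[\nu,\sigma]$ is $\kappa_iL_{-1}b\,d\tau$, and that of $\nabla(\nu\lrcorner\sigma)$ is $\kappa_i(\partial_\tau+L_{-1})b\,d\tau$. The three contributions to $\sigma^\sharp$ cancel, as required.

Next, repeat the induction in Lemma~\ref{lm:red} with the families of Prop.~\ref{pp:fam}-(c). It gives $w_1,\dots,w_d\in\Wbb$ such that
\begin{equation}\label{eq:gen}
\text{every }w\in\Wbb\text{ is an $\fk A_+$-linear combination of }w_1,\dots,w_d\text{ modulo }\mc J.
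\end{equation}
Since $\nu\Wbb\subset\Wbb\otimes\fk A_+$, there is a matrix $\Omega$ over $\fk A_+$ with
\begin{equation}\label{eq:Omega}
\mbf Dw_k\equiv\sum_l\Omega_{kl}w_l\mod\mc J.\qedhere
\end{equation}
\end{proof}

\begin{proof}[\textbf{Step 2: convergence and injectivity}]
Call a formal series $\psi$ with coefficients in $\bbs$ \textbf{balanced} if $(\beta+\Theta\beta)\psi=0$ for every mode $\beta$. Extend $\psi$ to an $\fk A$-linear map from $\Wbb\otimes\fk A$ to formal scalar series. If $\psi$ is balanced, then \eqref{eq:act} gives
\begin{equation}\label{eq:bal}
\psi(\mc J)=0,\qquad\psi(\nu w)=-(\mbf L\psi)(w).
\end{equation}
Indeed, each coefficient of $\psi(\sigma w)$ is a finite sum of contributions of modes, and these can be grouped in pairs $\beta+\Theta\beta$. For $\nu$, only the modes $\kappa_i(y_i,0,\cbf_0)$ are left unpaired.

Let $\chi\in Z(\bbs)$, and put $\psi=e^{s\mbf L}\chi=\sum_\bl e^{s\mbf L}\chi_\bl$. This is a formal series by Lemma~\ref{lm:fin}. By \eqref{eq:L0},
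\[J_n^{y_i}(u)e^{s\mbf L}=e^{s\mbf L}J_n^{y_i}\big(e^{\kappa_is(n+\mc N)}u\big),\]
while the operators at $y_i'$ commute with $\mbf L$. So \eqref{eq:center} implies that $\psi$ is balanced. Since $\partial_s\psi=\mbf L\psi$, \eqref{eq:bal} gives $\partial_s\psi(w)=\psi(\mbf Dw)$.

Thus $(\psi(w_k))_k$ is a formal solution of $\partial_sf=\Omega f$. By Lemma~\ref{lm:ODE} and \eqref{eq:gen}, every $\psi(w)$ is convergent. By the choice of $\kappa$, the constant coefficient of $e^{s\kappa\cdot\bl}$ in $\psi(w)$ is $\chi_\bl(w)$. Since each $\Rp\lambda_i$ is bounded below and $\kappa_i\geq1$, condition (ii) gives the estimate in the theorem for every $t\in(1,t_0)$. The value of $\psi(w)$ at $s=0$ is $\scr S\chi(w)$. By Prop.~\ref{pp:fam}-(a) and \eqref{eq:bal}, $\scr S\chi$ is a conformal block.

If $\scr S\chi=0$, then the solution $(\psi(w_k))_k$ vanishes at $s=0$ and hence identically. So $\psi=0$ as a series, and $\chi=0$.
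\end{proof}

\begin{proof}[\textbf{Step 3: continuing a conformal block}]
Let $\phi\in\CB_{\scr S\fk X}(\Wbb)$. By Lemma~\ref{lm:ODE} there is $f\in\fk A^d$ with $\partial_sf=\Omega f$ and $f_k(0)=\phi(w_k)$.

Call a row vector $\mbf p\in\fk A^d$ a \emph{relation} if $\sum_kp_kw_k\in\mc J$. At $s=0$, the elements of $\mc J$ lie in $\fk L(\scr S\fk X)\Wbb$. So $\mbf pf$ vanishes at $s=0$ for every relation $\mbf p$. By Step 1, $\partial_s\mbf p+\mbf p\Omega$ is again a relation, and
\[\partial_s(\mbf pf)=(\partial_s\mbf p+\mbf p\Omega)f.\]
Hence all derivatives of $\mbf pf$ vanish at $0$, and $\mbf pf=0$.

Therefore $w_k\mapsto f_k$ defines an $\fk A$-linear map $\psi:\Wbb\otimes\fk A\to\fk A$. It vanishes on $\mc J$, it satisfies $\partial_s\psi(w)=\psi(\mbf Dw)$, and its value at $s=0$ is $\phi$. By \eqref{eq:gen}, there is $c_0$ such that, for every $w\in\Wbb$, the exponents of $\psi(w)$ have real part $\geq c_0$. Write $\psi=\sum_n\psi_n(s)e^{ns}$. The coefficient of each monomial $s^le^{ns}$ is an element of $\Wbb^*$.
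\end{proof}

\begin{proof}[\textbf{Step 4: surjectivity}]
Let $\rho\in\fk L$ have order $>h\geq0$, and let $\sigma$ be the family given by Prop.~\ref{pp:fam}-(d) with $h_1=h$ and $c=0$. Then $\psi(\rho w)=\psi((\rho-\sigma)w)$ has exponents of real part $>c_0+h$. So the coefficients of $s^le^{ns}$ in $\psi$ with $\Rp n\leq c_0+h$ all lie in $\bbs^h$. By Lemma~\ref{lm:red}, the elements of $\bbs^h$ are determined by their values on finitely many vectors. So only finitely many of these coefficients are nonzero. Hence $\psi$ is a formal series with coefficients in $\bbs$.

Now let $\beta$ be a mode of index $n$, let $h>|\Rp n|$, and let $\rho$ be an $h$-lift of $\beta+\Theta\beta$. Its exponents lie in $\{0,\kappa_yn\}$. By Prop.~\ref{pp:fam}-(d), the exponents of $\psi(\rho w)$ have real part $>c_0+h-2|\Rp n|$. On the other hand, by \eqref{eq:act}, any fixed coefficient of $\psi(\rho w)$ equals that of $-((\beta+\Theta\beta)\psi)(w)$ once $h$ is large. Letting $h\to\infty$, we see that $\psi$ is balanced.

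By \eqref{eq:bal} and Step 3, $\partial_s\psi=\mbf L\psi$. Thus $\psi_n(s)=e^{s(\mbf L-n)}\psi_n(0)$. Since $\psi_n$ is a polynomial, $\psi_n(0)$ is a generalized eigenvector of $\mbf L$ with eigenvalue $n$. So $\chi=\sum_n\psi_n(0)$ lies in the direct product of the weight spaces of $\bbs$, and $\psi=e^{s\mbf L}\chi$. Taking constant coefficients in the balancing condition gives
\[J_n^{y_i}(u)\psi_m(0)=J_{-n}^{y_i'}(\theta u)\psi_{m-\kappa_in}(0)\qquad\text{for all }m.\]
This is \eqref{eq:center}. Hence $\chi\in Z(\bbs)$ and $\scr S\chi=\phi$.
\end{proof}

This completes the proof of Thm.~\ref{thm:SF}.

\section{Applications}

\subsection{Factorization by twisted modules}

Let $\mbf g=(g_1,\dots,g_R)$ and $\Mbb\in\Mod(\mbf g)$. Attach $\Mbb$ to the $y_i$ and $\Mbb'$ to the $y_i'$. For $\psi\in\CB_{\fk X}(\Wbb\otimes\Mbb\otimes\Mbb')$, the usual sewing is
\begin{equation}\label{eq:Segal}
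\scr S\psi(w)=\sum_\bl\psi(w\otimes\mathrm{id}_\bl),
\end{equation}
where $\mathrm{id}_\bl\in\Mbb[\bl]\otimes\Mbb[\bl]^*$ is the identity.

\begin{co}\label{co:conv}
The series \eqref{eq:Segal} converges absolutely to an element of $\CB_{\scr S\fk X}(\Wbb)$.
\end{co}

\begin{proof}
By Thm.~\ref{thm:dual}, $\psi$ is a module map $\Mbb\otimes\Mbb'\to\bbs$. By \eqref{eq:ZHom}, $\sum_\bl\mathrm{id}_\bl$ is central. So its image $\chi$ lies in $Z(\bbs)$, and \eqref{eq:Segal} is $\scr S\chi$. Apply Thm.~\ref{thm:SF}.
\end{proof}

\begin{co}\label{co:coend}
Let $\fk X=\fk X^a\sqcup\fk X^b$, with all $y_i$ on $\fk X^a$ and all $y_i'$ on $\fk X^b$. Let $\Wbb^a,\Wbb^b$ be finitely generated modules for the respective incoming points. Then \eqref{eq:Segal} induces an isomorphism
\[\int^{\Mbb\in\Mod(\mbf g)}\CB_{\fk X^a}(\Wbb^a\otimes\Mbb)\otimes\CB_{\fk X^b}(\Wbb^b\otimes\Mbb')\simeq\CB_{\scr S\fk X}(\Wbb^a\otimes\Wbb^b).\]
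\end{co}

\begin{proof}
Let $\bbs_a,\bbs_b$ be the two dual fusion products. For each $h$, the space $\bbs^h$ of $\fk X$ is the tensor product of those of $\fk X^a$ and $\fk X^b$, because these are finite-dimensional. So $\bbs=\bbs_a\otimes\bbs_b$, and $Z(\bbs)=\Hom(\bbs_a',\bbs_b)$ by \eqref{eq:ZHom}.

By Thm.~\ref{thm:dual}, the coend is $\int^{\Mbb}\Hom(\Mbb,\bbs_a)\otimes\Hom(\Mbb',\bbs_b)$. The co-Yoneda lemma identifies it with $\Hom(\bbs_a',\bbs_b)$ by $T_a\otimes T_b\mapsto T_bT_a^{\mathrm t}$. This is the central element used in Cor.~\ref{co:conv}. So the claim follows from Thm.~\ref{thm:SF}.
\end{proof}

\begin{co}\label{co:ss}
Suppose that each $\Mod(g_i)$ is semisimple, and let $\mc E_i$ be a complete list of its irreducible objects. Then \eqref{eq:Segal} gives an isomorphism
\[\bigoplus_{\Mbb_i\in\mc E_i}\CB_{\fk X}\Big(\Wbb\otimes\bigotimes_{i=1}^R\Mbb_i\otimes\Mbb_i'\Big)\simeq\CB_{\scr S\fk X}(\Wbb).\]
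\end{co}

\begin{proof}
By duality, each $\Mod(g_i^{-1})$ is semisimple as well. Decompose $\bbs$ under its $2R$ structures, one at a time. It becomes a finite direct sum of modules $\bigotimes_i\Mbb_i\otimes\widetilde\Mbb_i'$ with $\Mbb_i,\widetilde\Mbb_i\in\mc E_i$. By Thm.~\ref{thm:dual}, the multiplicity spaces are the corresponding spaces of conformal blocks. By \eqref{eq:ZHom} and Schur's lemma, the center of such a summand is zero unless $\Mbb_i=\widetilde\Mbb_i$ for all $i$. In that case it is spanned by $\sum_\bl\mathrm{id}_\bl$. Apply Thm.~\ref{thm:SF}.
\end{proof}

The hypothesis holds when $\Ubb$ is strongly rational and the $g_i$ have finite order \cite{CM16}. By Thm.~\ref{thm:BDM}, it also holds when $\Ubb=\Vbb^{\otimes E}$ with $\Vbb$ rational and the $g_i$ are permutations. No condition is placed on the rest of the monodromy.

\begin{rem}
Before sewing, one may always add incoming points carrying the vacuum module, since this does not change spaces of conformal blocks. To see this, add an outgoing point $p$ with trivial monodromy to a surface whose marked points are all incoming. By Thm.~\ref{thm:dual}, the blocks with $\Ubb$ inserted at $p$ form $\Hom(\Ubb,\bbs)$. By \cite{Li94}, this is the space of vectors killed by all $u_n$ with $n\geq0$. These are the $\phi$ for which $\wr\phi$ is holomorphic at $p$, that is, the original conformal blocks.
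\end{rem}

\subsection{Permutation-twisted sewing and factorization}

Let $\Ubb=\Vbb^{\otimes E}$ with $\Vbb$ $C_2$-cofinite, and let $G=\Perm(E)$. The elements $g_i$ and $g_i^{-1}$ have the same orbits, and we choose the same representatives at $y_i$ and $y_i'$. The outgoing points of $\fk C$ are then paired as $(y_i,e),(y_i',e)$.

\begin{thm}\label{thm:permsew}
The sewing $\scr S\fk C$ is the permutation covering of $\scr S\fk X$. For every finitely generated $\Wbb$, we have $\bbs_{\fk X}(\Wbb)=\bbs_{\fk C}(\Wbb)$ inside $\Wbb^*$, with module structures related by Thm.~\ref{thm:BDM}. The two centers coincide, and so do the two isomorphisms
\[Z\big(\bbs_{\fk X}(\Wbb)\big)\simeq\CB_{\scr S\fk X}(\Wbb),\qquad Z\big(\bbs_{\fk C}(\Wbb)\big)\simeq\CB_{\scr S\fk C}(\Wbb).\]
\end{thm}

\begin{proof}
Sewing $P$ identifies $[\iota_{y_i}(\tau),e]$ with $[\iota_{y_i'}(-\tau),e]$. The local coordinates of these points are $e^{\tau/k}$ and $e^{-\tau/k}$. Their product is $1$, which is the gluing rule for $\fk C$. This proves the first claim.

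By Thm.~\ref{thm:perm}, the evaluation pairing on $\Wbb\otimes\bbs_{\fk X}(\Wbb)$ is a conformal block on $\fk C$. By Thm.~\ref{thm:dual}, $\bbs_{\fk X}(\Wbb)$ is therefore a $\Vbb$-submodule of $\bbs_{\fk C}(\Wbb)$. The reverse inclusion is proved in the same way.

The map $\jmath$ sends a mode of $\Vbb$ at $(y,e)$ to a mode of $\Ubb$ at $y$. It preserves the action by \eqref{eq:BDM}, and it commutes with $\Theta_0$ by the first claim. Applied to the conformal vector, this gives
\[L_0^y=\sum_ek_e^{-1}L_0^{y,e}+\text{constant},\]
where $k_e$ is the size of the orbit of $e$. So each weight space for $\Ubb$ is a finite sum of weight spaces for $\Vbb$, and the two completions agree. It also shows that the center for $\Ubb$ is contained in the center for $\Vbb$.

On the smaller center, the sewing series for $\Ubb$ is a regrouping of the absolutely convergent series for $\Vbb$. So the two sewing maps agree there. By Thms.~\ref{thm:SF} and \ref{thm:perm}, both are bijections onto the same space. Hence the centers are equal.
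\end{proof}

Finally, Thm.~\ref{thm:perm} extends the dimension formula of \cite{Gui21} to every genus. Let $\Vbb$ be CFT-type, $C_2$-cofinite, and rational. Let $X$ be connected of genus $\gamma$, and let $\Wbb$ be a tensor product of irreducible $\Vbb$-modules $\Wbb_{x,e}$. Write $\mbf N(\gamma';\dots)$ for the dimension of the space of untwisted blocks on a connected surface of genus $\gamma'$, which is determined by the fusion rules of $\Vbb$ \cite{DGT24}. The components of $C$ correspond to the orbits $\Omega\subset E$ of the monodromy group. Hence, by the Riemann--Hurwitz formula,
\begin{gather*}
\dim\CB_{\fk X}(\Wbb)=\prod_\Omega\mbf N\big(\gamma_\Omega;(\Wbb_{x,e})_{x\in S,\,e\in\Omega}\big),\\
2\gamma_\Omega-2=|\Omega|(2\gamma-2)+\sum_{x\in S}\big(|\Omega|-|\Omega/\langle g_x\rangle|\big),
\end{gather*}
where $e$ runs over the chosen orbit representatives.

\end{document}
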